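\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremN}{Theorem}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\newcommand\bG{{\mathbb G}}
\newcommand\bH{{\mathbb H}}
\newcommand\bK{{\mathbb K}}
\newcommand\cT{{\mathcal T}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\flip}{flip}

\title{A short route to quantum relative modular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chirvasitu showed that for a closed normal quantum subgroup $\bH$ of a locally
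compact quantum group $\bG$, the modular elements of $\bG$ and $\bG/\bH$ strongly
commute, and their ratio is trivial exactly when left and right integration over
$\bH$ agree. This happens for central $\bH$, and it forces $\bH$ to be unimodular.
We give a shorter proof of this theorem and of the formulas that accompany it.
The ratio is defined directly, because a modular element commutes with every
group-like unitary. The rest follows from the chain rule for cocycle derivatives
and from translating Haar weights.
\end{abstract}

\section*{Introduction}

Let $\bH$ be a closed normal subgroup of an ordinary locally compact group $\bG$.
A function can be integrated over the coset $g\bH=\bH g$ in two ways, using the
left or the right Haar measure of $\bH$:
\[
  \cT_lf(g)=\int_{\bH}f(gh)\,d_lh,\qquad \cT_rf(g)=\int_{\bH}f(hg)\,d_rh.
\]
Integrating these over $\bG/\bH$, against its left and right Haar measure
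respectively, gives the two Haar integrals of $\bG$. Write $\delta_{\bG}$ for the
density of right Haar measure with respect to left. The density of $\cT_r$ with
respect to $\cT_l$ is then $\delta_{\bG}/\delta_{\bG/\bH}$. This ratio also records
how conjugation by $\bG$ rescales the Haar measure of $\bH$.

For locally compact quantum groups \cite{kv1,kv2} the $\delta$'s become unbounded
operators, and $\cT_l,\cT_r$ become operator-valued weights. The main theorem of
\cite{chi} says that the classical picture persists (see Theorem~\ref{th:main}
below).

\begin{theoremN}[Chirvasitu]
  If $\bH\trianglelefteq\bG$ is a closed normal quantum subgroup, then
  $\delta_{\bG}$ and $\delta_{\bG/\bH}$ strongly commute, and
  $\delta=\delta_{\bG}\delta_{\bG/\bH}^{-1}$ is strictly positive and group-like.
  One has $\delta=1$ if and only if $\cT_l=\cT_r$. These conditions hold when
  $\bH$ is central, and they imply that $\bH$ is unimodular.
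\end{theoremN}

The theorem summarizes \cite[Theorems 2.12 and 2.14, Propositions 2.16 and
2.17]{chi}, which also contain several exact formulas. We prove all of those as
well (Theorem~\ref{th:formulas}). The principal ones are the following, where
$\nu$ denotes scaling constants.

\begin{theoremN}[Chirvasitu]
  In the same setting $\delta$ restricts to $\delta_{\bH}$ on $\bH$, and
  \[
    \nu_{\bG}=\nu_{\bH}\nu_{\bG/\bH},\qquad
    (D\cT_r:D\cT_l)_t=\nu_{\bH}^{it^2/2}\delta^{it}.
  \]
\end{theoremN}

The proof in \cite{chi}, the only earlier one known to me, constructs $\delta$
first and recognizes it as a ratio afterwards. It passes to universal
$C^*$-algebras to relate the actions of $\bH$ to the modular and scaling groups
(Lemma 1.7 there). It then works out how $\cT_l$ and $\cT_r$ transform under the
modular groups (Lemma 2.10), and applies the Radon--Nikodym theorem of
\cite{vaes-rn} to an auxiliary pair of weights (Theorem 2.12). For the
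unimodularity of $\bH$ it relies on the characterization in \cite{bcv} of the
homogeneous spaces carrying an invariant weight.

None of these steps is needed. The argument given here runs as follows.
\begin{itemize}
\item Conjugation by a group-like unitary is an automorphism of $\bG$, so it
  fixes $\delta_{\bG}$. This gives the strong commutation, and hence $\delta$,
  with no reference to $\cT_l$ or $\cT_r$.
\item One application of the chain rule compares $\delta^{it}$ with
  $(D\cT_r:D\cT_l)_t$ and settles the equivalence.
\item Right translation by $\bH$ multiplies $\cT_l$ by $\delta_{\bH}$, whereas
  left translation preserves it. This gives the statements on centrality and
  unimodularity, and then the exact formulas.
\end{itemize}

Several ingredients are borrowed. The chain-rule computation appears in the proof
of \cite[Theorem 2.14]{chi}; the point here is that it needs no prior
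construction of $\delta$. The Weyl formula in Lemma~\ref{le:weyl} is
\cite[Proposition 4.10]{chk}, and its right-handed form is \cite[Lemma 2.7]{chi}.
That $\delta_{\bG}$ restricts to $\delta_{\bH}$ is due to \cite[Theorem 3.4 and
Corollary 3.9]{bcv}. Direct proofs of all of these are included. The translation
identity \eqref{eq:tright} is a standard computation, found in
\cite[\S 3]{kks} and underlying \cite[Proposition 2.5]{vaes-impl}.
Lemma~\ref{le:grp} is a routine use of the uniqueness of Haar weights, and I make
no claim to it. Stronger forms of relative invariance are studied in \cite{kra},
but we need only the weakest. The separate results of \cite[\S 3]{chi}, on
morphisms to $\mathbb R$ and property (T), are not discussed.

\section{Preliminaries}\label{se:prel}

This section lists the general facts that we use without proof. We abbreviate
`normal, semifinite and faithful' to n.s.f., and write $\Ad u=u(\cdot)u^*$.

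The extended positive part $\widehat M_+$ of a von Neumann algebra contains the
positive self-adjoint operators affiliated with $M$. Each of its elements is the
supremum of an increasing sequence in $M_+$, and normal weights and normal
positive maps extend to $\widehat M_+$ by taking suprema \cite[\S 1]{haag1}.

\begin{itemize}
\item The cocycle derivative $u_t=(D\theta':D\theta)_t$ of two n.s.f.\ weights
  satisfies
  \begin{equation}\label{eq:cocycle}
    u_{s+t}=u_s\sigma^{\theta}_s(u_t),\qquad
    \sigma^{\theta'}_t=\Ad u_t\circ\sigma^{\theta}_t .
  \end{equation}
  It obeys the chain rule
  $(D\theta'':D\theta)_t=(D\theta'':D\theta')_t(D\theta':D\theta)_t$, it is natural
  under automorphisms, and $(D(c\theta):D\theta)_t=c^{it}$ for $c>0$
  \cite[\S VIII.3]{tak}.
\item Let $\cT$ be an n.s.f.\ operator-valued weight from $M$ to $N\subseteq M$,
  and let $\theta,\theta'$ be n.s.f.\ weights on $N$. Then $\theta\cT$ is n.s.f.,
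  and by \cite[Theorem 4.7]{haag1}
  \begin{equation}\label{eq:haag}
    (D\theta'\cT:D\theta\cT)_t=(D\theta':D\theta)_t .
  \end{equation}
\item For a second such $\cT'$, the cocycle
  $(D\cT':D\cT)_t:=(D\theta\cT':D\theta\cT)_t$ is independent of $\theta$ and lies
  in $N'\cap M$. It is identically $1$ if and only if $\cT'=\cT$. The group
  $\sigma^{\cT}:=\sigma^{\theta\cT}|_{N'\cap M}$ is also independent of $\theta$
  \cite[\S 6]{haag2}.
\end{itemize}

A locally compact quantum group $\bG$ has a von Neumann algebra
$M=L^\infty(\bG)$, a comultiplication $\Delta$, a unitary antipode $R$, a scaling
group $\tau$, and left and right Haar weights $\varphi$ and $\psi=\varphi R$. We
add subscripts when several groups are present. A unitary $u\in M$ is
\emph{group-like} if $\Delta(u)=u\otimes u$. A strictly positive affiliated
operator is group-like if its imaginary powers are. The following facts come from
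\cite[\S\S 5--7]{kv1} and \cite[\S 1]{kv2}.

\begin{itemize}
\item Left (or right) invariant n.s.f.\ weights are unique up to a positive
  scalar. If $\Delta(x)=1\otimes x$ then $x$ is a scalar.
\item The modular element $\delta_{\bG}$ and the scaling constant $\nu_{\bG}>0$
  satisfy
  \begin{equation}\label{eq:mod}
    (D\psi:D\varphi)_t=\nu_{\bG}^{it^2/2}\delta_{\bG}^{it},\qquad
    \varphi\circ\Ad\delta_{\bG}^{it}=\nu_{\bG}^{t}\varphi .
  \end{equation}
  (The second identity is $\varphi\sigma^{\psi}_t=\nu_{\bG}^t\varphi$, rewritten
  using \eqref{eq:cocycle}.) The operator $\delta_{\bG}$ is strictly positive and
  group-like, is fixed by $\tau$, and is inverted by $R$. We call $\bG$
  \emph{unimodular} if $\delta_{\bG}=1$; in that case \eqref{eq:mod} gives
  $\psi=\varphi$.
\item Right translation scales $\varphi$ by the modular element. That is, if
  $x\in M_+$ and $\omega\in M_*^+$ have $\varphi(x)<\infty$ and
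  $\omega(\delta_{\bG})<\infty$, then
  \begin{equation}\label{eq:transl}
    \varphi\bigl((\id\otimes\omega)\Delta(x)\bigr)=\omega(\delta_{\bG})\,\varphi(x).
  \end{equation}
  This is usually stated for vector functionals, which exhaust $M_*^+$. Its mirror
  image is the case of \cite[Proposition 2.5]{vaes-impl} in which $\bG$ acts on
  itself.
\end{itemize}

\subsection{Subgroups}

Closed quantum subgroups $\bH\le\bG$ are meant in the sense of Vaes, as in
\cite{chi}. Put $A=L^\infty(\bH)$. The subgroup acts on $M$ from both sides, by
$\iota_r:M\to M\otimes A$ and $\iota_l:M\to A\otimes M$, and
\begin{align}
  (\iota_r\otimes\id)\iota_r&=(\id\otimes\Delta_{\bH})\iota_r, &
  (\Delta\otimes\id)\iota_r&=(\id\otimes\iota_r)\Delta,\label{eq:act}\\
  (\iota_l\otimes\id)\iota_r&=(\id\otimes\iota_r)\iota_l, &
  \iota_lR&=\flip\circ(R\otimes R_{\bH})\iota_r .\label{eq:lr}
\end{align}
These relations are standard \cite[\S 5]{mrw}. They can be checked on the
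multiplicative unitary $W$ of $\bG$, whose slices are dense in $M$. Indeed, if $U$
is the bicharacter of the inclusion, then $(\iota_r\otimes\id)W=W_{13}U_{23}$ and
$(\iota_l\otimes\id)W=U_{13}W_{23}$, and both $W$ and $U$ are fixed by applying
the unitary antipodes to their two legs.

Let $L^\infty(\bG/\bH)$ and $L^\infty(\bH\backslash\bG)$ be the fixed-point
algebras of $\iota_r$ and $\iota_l$. The maps
\[
  \cT_l=(\id\otimes\varphi_{\bH})\iota_r,\qquad
  \cT_r=(\psi_{\bH}\otimes\id)\iota_l
\]
are normal faithful operator-valued weights from $M$ to these two algebras
\cite[Proposition 1.3]{vaes-impl}. They are semifinite, because every closed
quantum subgroup acts integrably \cite[\S 6]{kks}. By definition,
$\omega(\cT_lx)=\varphi_{\bH}((\omega\otimes\id)\iota_r(x))$ for $\omega\in M_*^+$.
Hence, for a normal completely positive map $\Phi:M\to M$,
\begin{equation}\label{eq:equiv}
  \iota_r\Phi=(\Phi\otimes\id)\iota_r\quad\Longrightarrow\quad\cT_l\Phi=\Phi\cT_l,
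\end{equation}
and likewise for $\iota_l$ and $\cT_r$.

The subgroup is \emph{normal} when the two fixed-point algebras coincide
(\cite[Theorem 2.11]{vv}, \cite[\S 4]{ks}). The common algebra is then that of a
locally compact quantum group $\bG/\bH$, whose $\Delta$, $R$ and $\tau$ are the
restrictions of those of $\bG$ \cite[Proposition A.5]{bv}. The subgroup is
\emph{central} when $\iota_l=\flip\circ\iota_r$, which clearly implies normality.

\section{The ratio of the modular elements}\label{se:ratio}

From now on $\bH\trianglelefteq\bG$ is closed and normal. We write $\bK=\bG/\bH$
and $N=L^\infty(\bK)\subseteq M$.

\begin{theorem}\label{th:main}\leavevmode
  \begin{enumerate}[(1)]
  \item The operators $\delta_{\bG}$ and $\delta_{\bK}$ strongly commute. Their
    ratio $\delta=\delta_{\bG}\delta_{\bK}^{-1}$ is strictly positive, group-like,
    and affiliated with $N'\cap M$.
  \item We have $\delta=1$ if and only if $\cT_l=\cT_r$.
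  \item The conditions in (2) imply that $\bH$ is unimodular, and they hold
    whenever $\bH$ is central.
  \end{enumerate}
\end{theorem}

In the language of \cite{chi}, the conditions in (2) say that $\bG$ acts
measure-preservingly on $\bH$. The central case gives the other result of
\cite{chi} on quotients.

\begin{corollary}
  If $\bH$ is central then $\delta_{\bG}=\delta_{\bG/\bH}$. In particular, $\bG$
  and $\bG/\bH$ are either both unimodular or both not.\qed
\end{corollary}

The proof of the theorem takes three short lemmas. The first concerns an
arbitrary locally compact quantum group.

\begin{lemma}\label{le:grp}
  Every group-like unitary $u\in L^\infty(\bG)$ commutes with all
  $\delta_{\bG}^{it}$.
\end{lemma}
\begin{proof}
  The automorphism $\Ad u$ preserves $\Delta$, so by uniqueness it rescales
  $\varphi$ and $\psi$. It therefore multiplies $(D\psi:D\varphi)_t$ by a scalar,
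  and \eqref{eq:mod} gives $u\delta_{\bG}^{it}u^*=c_t\delta_{\bG}^{it}$. The
  unitaries $u\delta_{\bG}^{it}u^*$ and $\delta_{\bG}^{it}$ are both group-like,
  so $c_t^2=c_t$ and $c_t=1$.
\end{proof}

The second is the Weyl integration formula.

\begin{lemma}\label{le:weyl}
  After rescaling $\varphi_{\bG}$, we have $\varphi_{\bG}=\varphi_{\bK}\cT_l$ and
  $\psi_{\bG}=\psi_{\bK}\cT_r$.
\end{lemma}
\begin{proof}
  Let $\omega\in M_*^+$ and $\Phi=(\omega\otimes\id)\Delta$. By \eqref{eq:act} and
  \eqref{eq:equiv}, $\cT_l\Phi=\Phi\cT_l$. Suppose that $x\in M_+$ has
  $\varphi_{\bK}(\cT_lx)<\infty$, and write $\cT_lx$ as an increasing supremum of
  elements $y_n\in N_+$. Left invariance of $\varphi_{\bK}$ gives
  \[
    \varphi_{\bK}(\cT_l\Phi x)=\sup_n\varphi_{\bK}(\Phi y_n)
    =\omega(1)\,\varphi_{\bK}(\cT_lx).
  \]
  So the n.s.f.\ weight $\varphi_{\bK}\cT_l$ is left invariant, and we may take it
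  as $\varphi_{\bG}$. Next, \eqref{eq:lr} and $\psi_{\bH}=\varphi_{\bH}R_{\bH}$ give
  $R\cT_r=\cT_lR$. Hence
  $\psi_{\bK}\cT_r=\varphi_{\bK}R\cT_r=\varphi_{\bK}\cT_lR=\psi_{\bG}$.
\end{proof}

We keep this normalization, which affects neither $\delta_{\bG}$ nor $\nu_{\bG}$.
The third lemma concerns the right and left translations by $\mu\in A_*^+$,
namely
\[
  \rho_\mu=(\id\otimes\mu)\iota_r,\qquad \lambda_\mu=(\mu\otimes\id)\iota_l .
\]

\begin{lemma}\label{le:transl}
  For every $\mu\in A_*^+$,
  \begin{equation}\label{eq:tleft}
    \cT_l\lambda_\mu=\mu(1)\cT_l,\qquad \cT_r\rho_\mu=\mu(1)\cT_r .
  \end{equation}
  If $\mu(\delta_{\bH})<\infty$, and $x\in M_+$ has $\cT_lx$ bounded, then
  \begin{equation}\label{eq:tright}
    \cT_l\rho_\mu x=\mu(\delta_{\bH})\,\cT_lx .
  \end{equation}
\end{lemma}
\begin{proof}
  The two actions commute, so \eqref{eq:equiv} gives
  $\cT_l\lambda_\mu=\lambda_\mu\cT_l$ and $\cT_r\rho_\mu=\rho_\mu\cT_r$. By
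  normality of $\bH$, both translations act on $N$ as the scalar $\mu(1)$. This
  proves \eqref{eq:tleft}.

  For $\omega\in M_*^+$ put $y=(\omega\otimes\id)\iota_r(x)$, so that
  $\varphi_{\bH}(y)=\omega(\cT_lx)<\infty$. By \eqref{eq:act}, and
  \eqref{eq:transl} for $\bH$,
  \[
    \omega(\cT_l\rho_\mu x)
    =\varphi_{\bH}\bigl((\id\otimes\mu)\Delta_{\bH}(y)\bigr)
    =\mu(\delta_{\bH})\,\omega(\cT_lx).\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  {\bf (1).} The unitaries $\delta_{\bK}^{is}$ are group-like in $M$, so by
  Lemma~\ref{le:grp} they commute with all $\delta_{\bG}^{it}$. This is strong
  commutation. The ratio $\delta$ is the strictly positive operator with
  $\delta^{it}=\delta_{\bG}^{it}\delta_{\bK}^{-it}$, and these unitaries are
  group-like.

  Lemma~\ref{le:weyl}, the chain rule and \eqref{eq:haag} give
  \begin{align*}
    (D\psi_{\bG}:D\varphi_{\bG})_t
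    &=(D\psi_{\bK}\cT_r:D\psi_{\bK}\cT_l)_t\,
      (D\psi_{\bK}\cT_l:D\varphi_{\bK}\cT_l)_t\\
    &=(D\cT_r:D\cT_l)_t\,(D\psi_{\bK}:D\varphi_{\bK})_t .
  \end{align*}
  By \eqref{eq:mod} this says that
  \begin{equation}\label{eq:key}
    (D\cT_r:D\cT_l)_t=\kappa^{it^2/2}\delta^{it},\qquad
    \kappa:=\nu_{\bG}/\nu_{\bK}.
  \end{equation}
  In particular $\delta^{it}\in N'\cap M$.

  {\bf (2).} If $\cT_l=\cT_r$, then \eqref{eq:key} shows that the group-like
  unitary $\delta^{it}$ is a scalar, so it equals $1$. Conversely, if $\delta=1$
  then the cocycle \eqref{eq:key} is scalar, and by \eqref{eq:cocycle} it is
  multiplicative in $t$. This forces $\kappa=1$. The cocycle is thus trivial, and
  $\cT_l=\cT_r$.

  {\bf (3).} Suppose either that $\cT_l=\cT_r$, or that $\bH$ is central, so that
  $\lambda_\mu=\rho_\mu$. In both cases \eqref{eq:tleft} gives
  $\cT_l\rho_\mu=\mu(1)\cT_l$. Compare this with \eqref{eq:tright} at a nonzero
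  $x\in M_+$ with $\cT_lx$ bounded. We get $\mu(\delta_{\bH})=\mu(1)$ whenever
  $\mu(\delta_{\bH})<\infty$, so $\delta_{\bH}=1$. In the central case we now have
  $\psi_{\bH}=\varphi_{\bH}$ as well as $\iota_l=\flip\circ\iota_r$, and therefore
  $\cT_r=\cT_l$.
\end{proof}

\section{Restriction and scaling constants}\label{se:formulas}

The same three lemmas give the remaining assertions of \cite[Proposition 2.11,
Theorem 2.12 and Proposition 2.16]{chi}. Part (3) below also shows that our
$\delta$ is the relative modular element $\delta_{\bG\triangleright\bH}$ defined
there.

\begin{theorem}\label{th:formulas}
  The operator $\delta$ of Theorem~\ref{th:main} has the following properties.
  \begin{enumerate}[(1)]
  \item $\tau_t(\delta)=\delta$ and $R(\delta)=\delta^{-1}$.
  \item $\iota_r(\delta)=\delta\otimes\delta_{\bH}$ and
    $\iota_l(\delta)=\delta_{\bH}\otimes\delta$.
  \item $\nu_{\bG}=\nu_{\bH}\nu_{\bK}$ and
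    $(D\cT_r:D\cT_l)_t=\nu_{\bH}^{it^2/2}\delta^{it}$.
  \item $\sigma^{\cT_r}_t=\Ad\delta^{it}\circ\sigma^{\cT_l}_t$ and
    $\sigma^{\cT_l}_t(\delta)=\sigma^{\cT_r}_t(\delta)=\nu_{\bH}^t\delta$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  {\bf (1).} Both $\delta_{\bG}$ and $\delta_{\bK}$ have these properties, and they
  strongly commute.

  {\bf (2).} Put $v_t=(\delta_{\bG}^{-it}\otimes1)\iota_r(\delta_{\bG}^{it})$. By
  \eqref{eq:act} we have $(\Delta\otimes\id)v_t=1\otimes v_t$, so
  $v_t\in1\otimes A$. Stone's theorem then gives
  \[
    \iota_r(\delta_{\bG})=\delta_{\bG}\otimes\chi
  \]
  for a strictly positive $\chi$ affiliated with $A$, and $\chi$ is group-like
  because $\iota_r$ is an action. By Lemma~\ref{le:grp} for $\bH$, the operators
  $\chi$ and $\delta_{\bH}$ strongly commute. To see that they are equal, it
  therefore suffices to show $\mu(\chi)=\mu(\delta_{\bH})$ for each $\mu\in A_*^+$
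  supported on a joint spectral projection on which both are bounded.

  Choose $\omega\in M_*^+$ with $\omega(\delta_{\bG})=1$, and $x\in M_+$ with
  $\cT_lx$ bounded and $\varphi_{\bG}(x)=1$. (For $x$, take a multiple of a nonzero
  $b^*yb$, where $y\ge0$ has $\cT_ly$ bounded and $b\in N$ has
  $\varphi_{\bK}(b^*b)<\infty$.) Lemma~\ref{le:weyl} and \eqref{eq:tright} give
  $\varphi_{\bG}(\rho_\mu x)=\mu(\delta_{\bH})$. The functional
  $\eta=(\omega\otimes\mu)\iota_r$ has $\eta(\delta_{\bG})=\mu(\chi)<\infty$. Using
  \eqref{eq:transl}, then \eqref{eq:act}, then \eqref{eq:transl} again,
  \[
    \mu(\chi)
    =\varphi_{\bG}\bigl((\id\otimes\eta)\Delta(x)\bigr)
    =\varphi_{\bG}\bigl((\id\otimes\omega)\Delta(\rho_\mu x)\bigr)
    =\varphi_{\bG}(\rho_\mu x)
    =\mu(\delta_{\bH}).
  \]
  Thus $\iota_r(\delta_{\bG})=\delta_{\bG}\otimes\delta_{\bH}$. Since
  $\iota_r(\delta_{\bK})=\delta_{\bK}\otimes1$, the first formula follows. The
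  second follows from it by \eqref{eq:lr} and (1).

  {\bf (3).} From $\iota_r(\delta_{\bG})=\delta_{\bG}\otimes\delta_{\bH}$ and
  \eqref{eq:mod} for $\bH$ we obtain
  \[
    \cT_l\circ\Ad\delta_{\bG}^{it}
    =\nu_{\bH}^t\Ad\delta_{\bG}^{it}\circ\cT_l
    =\nu_{\bH}^t\Ad\delta_{\bK}^{it}\circ\cT_l ,
  \]
  where the last step uses that $\delta^{it}$ commutes with $N$. Applying
  $\varphi_{\bK}$ and using \eqref{eq:mod} for $\bG$ and $\bK$ gives
  $\nu_{\bG}^t\varphi_{\bG}=\nu_{\bH}^t\nu_{\bK}^t\varphi_{\bG}$. Hence
  $\kappa=\nu_{\bH}$ in \eqref{eq:key}.

  {\bf (4).} Substitute $u_t=\nu_{\bH}^{it^2/2}\delta^{it}$ into
  \eqref{eq:cocycle}, for the weights $\theta=\varphi_{\bK}\cT_l$ and
  $\theta'=\varphi_{\bK}\cT_r$. The two identities become
  $\sigma_s^{\cT_l}(\delta^{it})=\nu_{\bH}^{ist}\delta^{it}$ and
  $\sigma^{\cT_r}_t=\Ad\delta^{it}\circ\sigma^{\cT_l}_t$, which give all the
  claims.
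\end{proof}

\end{document}
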